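\documentclass[11pt]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{A Converse to the Fluctuation Theorem for Homogeneous and Periodically Driven Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic fluctuation theorem constrains the large deviations of heat dissipation in every finite Markov chain, whatever its size and its rates. In this paper we determine all constraints of this kind. We consider the joint free energy, or scaled cumulant generating function, of the heat and any number of other currents, and identify the closure of the set of such functions for three kinds of driving. Under general periodic driving, every convex function compatible with the fluctuation theorem occurs, at any prescribed period and even with detailed balance at each instant. Under time-symmetric driving there is exactly one further law: the free energy is an upper envelope of vertically shifted free energies of random walks that step twice per period. For homogeneous chains the same holds with drifting Brownian motions. These laws contain the Gallavotti-Cohen symmetry and the thermodynamic uncertainty relation and are strictly stronger than the two together. They give the optimal uncertainty relation for symmetric driving, whose exponent is half that of the known bounds. As an additional result, any finite list of joint cumulants that strictly satisfies the relevant uncertainty relation is realized exactly by a finite chain.
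\end{abstract}

\maketitle

\section{INTRODUCTION}

The fluctuation theorem, discovered by Evans, Cohen and Morriss \cite{Evans} and by Gallavotti and Cohen \cite{Gallavotti}, is one of the few statements about systems far from equilibrium that do not depend on the model. Its stochastic form is due to Kurchan \cite{Kurchan} and to Lebowitz and Spohn \cite{Lebowitz}. If $W(0,t)$ is the heat dissipated by a homogeneous Markov chain, then the free energy $c(\lambda)=\lim t^{-1}\log\E\, e^{\lambda W(0,t)}$ satisfies $c(\lambda)=c(-1-\lambda)$. Shargel and Chou \cite{Shargel} extended the theorem to periodic rates, where it becomes the relation $c(\lambda)=c^B(-1-\lambda)$ between a protocol and its time reversal. Bertini, Chetrite, Faggionato and Gabrielli \cite{Bertini} later obtained the corresponding results for all currents jointly.

Other model-independent laws have since appeared. The thermodynamic uncertainty relation of Barato and Seifert \cite{BaratoA} bounds the precision of a current in a homogeneous chain by the mean entropy production rate $\sigma$. It follows from a parabolic bound on the free energy, proposed in Ref. \cite{Pietzonka} and proved by Gingrich, Horowitz, Perunov and England \cite{Gingrich}, which for the heat reads $c(\lambda)\geq\sigma\lambda(1+\lambda)$. Proesmans and Van den Broeck \cite{Proesmans} found a weaker relation for time-symmetric periodic driving, which was extended and sharpened by Falasco, Esposito and Delvenne \cite{Falasco}. Bounds on third and fourth cumulants have been studied for special networks \cite{Ptaszynski,Wampler}. These results raise the question of where the list ends. What are {\it all} the laws obeyed by the long time fluctuations of heat and currents, and how do they depend on the driving?

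The purpose of this paper is to answer that question by describing the free energies that occur. We follow the heat together with any $d-1$ other currents, and we center their joint free energy by writing $c(\lambda)=g(\xi)$, where $\xi=\lambda+\ee/2$ and $\ee=(1,0,\dots,0)$. The function $g$ is convex, and normalization and the fluctuation theorem give $g(\pm\ee/2)=0$. We prove that a finite convex function with these two zeros is a limit of free energies of

\begin{itemize}
\item[(i)] homogeneous chains if and only if it is a supremum of functions $(x\cdot\xi)^2-b$;
\item[(ii)] chains with a time-symmetric protocol of period $T$ if and only if it is a supremum of functions $\frac{2}{T}\log\cosh(x\cdot\xi)-b$;
\item[(iii)] chains with an arbitrary protocol of period $T$ in all cases.
\end{itemize}

\noindent Here $x\in\R^d$ and $b\in\R$. Up to constants, the functions in (i) are the free energies of drifting Brownian motions, and those in (ii) belong to walks that take a step $\pm x$ every half period. Statement (iii) is a converse to the theorem of Ref. \cite{Shargel}: their symmetry is the only relation between the forward and backward processes that is stable under limits. It remains true for stochastic pumps, whose rates obey detailed balance at each instant.

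Several consequences follow. For the heat alone, (i) says that $c$ is a convex nondecreasing function of $\lambda(1+\lambda)$. That it is a function of this variable is the fluctuation theorem, and that it lies above one particular tangent is the parabolic bound. The remaining tangents are new constraints. They imply, for example, that a limiting rate function can have a kink only at zero entropy production, which is where kink-like features have been observed \cite{Dorosz,Mehl}. From (ii) we obtain the optimal uncertainty relation for symmetric driving. If a large entropy $\Sigma$ is produced per period, the best possible precision per period grows like $e^{\Sigma/2}$, whereas the bounds of Refs. \cite{Falasco,Proesmans} grow like $e^{\Sigma}$. We also prove a realization theorem in which no limit is taken. Means and covariances that strictly satisfy the relevant uncertainty relation can be combined with {\it arbitrary} higher cumulants, up to any finite order, in a single finite chain.

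Our arguments build on several earlier ideas. The extremal role of two-point distributions under a finite time fluctuation symmetry was found by Timpanaro et al. \cite{Timpanaro} for variances, and by Salazar \cite{Salazar} for the generating function of the entropy production. Lemma 3.1 extends Salazar's inequality to arbitrary odd observables. We apply it to the tilted process \cite{Chetrite} at every value of the tilt, and to half a period instead of a whole one. On the constructive side, Barato and Seifert \cite{BaratoB} showed that periodic driving allows precision at vanishing cost, and Raz, Suba\c{s}\i\ and Jarzynski \cite{Raz} showed that pumps can reproduce the averages of a steady state (see Ref. \cite{Rotskoff} for a comparison of fluctuations). The use of auxiliary states and slow driving to implement a stochastic matrix is familiar from the thermodynamics of computation \cite{Owen}. To our knowledge none of the classifications (i)--(iii) was known. They concern laws expressed through the long time statistics of currents and the period. Bounds that use other information, such as the individual rates or the response to a change of frequency \cite{BCFG,Koyuk}, are a separate matter.

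The paper is organized as follows. After fixing definitions, we prove the inequality behind the necessity of (i) and (ii). We then construct chains that realize all admissible free energies, first under homogeneous and symmetric driving and then under general driving. The exact realization of cumulants comes next. We close by going beyond currents, with a classification for homogeneous chains that includes the number of jumps.

\section{DEFINITIONS AND SETUP}

Let $V$ be a finite set with at least two elements and let $d\geq1$. A {\it protocol} of period $T$ consists of bounded, measurable, $T$-periodic functions
\begin{equation*}
a_{ij}(t)=a_{ji}(t)\geq0,\qquad w_{ij}(t)=-w_{ji}(t)\in\R^d,\qquad i\neq j\in V.
\end{equation*}
It defines a Markov process $X_t$ with rates $k_{ij}=a_{ij}e^{w^1_{ij}/2}$ and escape rates $K_i=\sum_{j\neq i}k_{ij}$, together with the vector of currents
\begin{equation*}
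J(s,t)=\sum_{s<r\leq t,\ X_{r-}\neq X_r} w_{X_{r-}X_r}(r).
\end{equation*}
Since $w^1_{ij}=\log(k_{ij}/k_{ji})$ wherever the rates are positive, the first component of $J$ is the heat $W$. This notation covers all bounded periodic rates for which $k_{ij}$ and $k_{ji}$ vanish together and otherwise have bounded ratio. We speak of a {\it chain} when the bonds $\{i,j\}$ with $\int_0^Ta_{ij}\,dt>0$ connect $V$.

A protocol is {\it homogeneous} if $a$ and $w$ are constant, and {\it symmetric} if they are even functions of time. It is a {\it pump} if $w^1_{ij}(t)=E_i(t)-E_j(t)$ for some periodic energies $E_i$. We call a chain {\it regular} if its rates are smooth and irreducible at every instant and the increments $w^2,\dots,w^d$ do not depend on time. The constraints below are proved for all chains, while the realizations use only regular ones.

Throughout, $\xi=\lambda+\ee/2$. We write $\cdot^*$ for the transpose, $\rho$ for the spectral radius, and $\succeq$, $\succ$ for the order on symmetric matrices. The matrix $\Phi_\xi(s,t)_{ij}=\E_{i,s}[e^{\lambda\cdot J(s,t)}1_{X_t=j}]$, where the process starts from $i$ at time $s$, solves $\partial_t\Phi_\xi=\Phi_\xi L_\xi(t)$ and $\partial_s\Phi_\xi=-L_\xi(s)\Phi_\xi$, with
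\begin{equation}
L_\xi(t)_{ij}=
\begin{cases}
a_{ij}(t)\,e^{\xi\cdot w_{ij}(t)}, & i\neq j,\\
-K_i(t), & i=j.
\end{cases}
\label{L}
\end{equation}
For a chain and real $\xi$, the {\it monodromy} $\Phi_\xi(0,T)$ is nonnegative and irreducible and has a positive diagonal. By the Perron-Frobenius theorem, for any initial law,
\begin{equation}
c(\lambda)=g(\xi)=\lim_{t\to\infty}\frac1t\log\E\,e^{\lambda\cdot J(0,t)}=\frac1T\log\rho\bigl(\Phi_\xi(0,T)\bigr),
\label{FREE}
\end{equation}
and this function is convex and real analytic. We refer to both $c$ and $g$ as the {\it free energy}. The G\"artner-Ellis theorem gives a large deviation principle for $J(0,t)/t$ with rate function $I(z)=\sup_\lambda\{\lambda\cdot z-c(\lambda)\}$. The derivatives of $c$ at $0$ are the long time cumulants. In particular $m=\nabla c(0)$ is the mean, $C=\nabla^2c(0)$ is the covariance, and $\sigma=m_1$ is the mean entropy production rate.

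The entropy production differs from $W(0,t)$ by $\log\mu(X_0,0)-\log\mu(X_t,t)$, where $\mu(\cdot,t)$ is the law of $X_t$. A power of the monodromy is strictly positive, so this term is bounded uniformly for large $t$. All our results therefore hold equally with the entropy production in place of the heat.

Transposition reverses the order of a time-ordered product, and $L_\xi^*=L_{-\xi}$. Hence the free energy of the reversed protocol $t\mapsto(a(-t),w(-t))$ is
\begin{equation}
g^B(\xi)=g(-\xi),
\label{FT}
\end{equation}
which is the fluctuation theorem of Ref. \cite{Shargel}. Since $g$ and $g^B$ both vanish at $\ee/2$, every free energy belongs to
\begin{equation*}
\K=\{g:\R^d\to\R \text{ convex},\ g(\ee/2)=g(-\ee/2)=0\}.
\end{equation*}
Finally, put
\begin{equation*}
\psi_0(y)=y^2,\qquad \psi_T(y)=\frac2T\log\cosh y\quad(T>0).
\end{equation*}
For $T\geq0$, let $\K_T$ consist of the members of $\K$ that are suprema of {\it elementary functions} $\xi\mapsto\psi_T(x\cdot\xi)-b$, with $x\in\R^d$ and $b\in\R$.

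By a {\it limit} of free energies we mean a finite pointwise limit on $\R^d$, where the state space may vary along the sequence. By convexity the convergence is then locally uniform \cite{Rockafellar}. We will show that the sets of limits for homogeneous, symmetric and general chains are $\K_0$, $\K_T$ and $\K$.

\section{CONSTRAINTS ON THE FREE ENERGY}

We begin with an inequality on a probability space that carries a measurable involution $\theta$. A function $h$ is {\it odd} if $h\circ\theta=-h$. The case of the lemma in which $Z$ is a multiple of $F$ is the result of Ref. \cite{Salazar}.

\bigskip

{\bf Lemma 3.1:} {\it Let $F$ and $Z$ be odd and integrable, and suppose that $\E[h\circ\theta]=\E[he^{-2F}]$ for all measurable $h\geq0$. Then $\E F\geq0$. If $\E F=0$, then $\E e^{Z-F}\geq1$. If $\E F=\beta\tanh\beta$ with $\beta>0$, then}
\begin{equation}
\E\,e^{Z-F}\geq\frac{\cosh(\E Z/\tanh\beta)}{\cosh\beta}.
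\label{TWOPOINT}
\end{equation}

{\bf Proof:} Applying the hypothesis to $he^F/(2\cosh F)$ shows that
\begin{equation*}
\E h=\E\,\frac{e^Fh+e^{-F}\,h\circ\theta}{2\cosh F}
\end{equation*}
for nonnegative $h$, and hence for integrable $h$. In particular,
\begin{equation}
\E F=\E[F\tanh F],\qquad \E Z=\E[Z\tanh F],\qquad \E e^{Z-F}=\E\,\frac{\cosh Z}{\cosh F}.
\label{SYM}
\end{equation}
Thus $\E F\geq0$. If $\E F=0$, then $F=0$ almost surely and the last expectation is at least $1$.

Now fix $p\in\R$. Since $f\mapsto f\tanh f$ is an increasing bijection of $[0,\infty)$, we can define a function $G$ on $[0,\infty)$ by
\begin{equation}
G(f\tanh f)=\max_{z\in\R}\Bigl\{pz\tanh f-\frac{\cosh z}{\cosh f}\Bigr\}.
\label{G}
\end{equation}
Both sides are even in $f$, so (\ref{G}) holds for all real $f$. With $s=\sinh f$, the maximum is attained where $\sinh z=ps$. Hence $G$ is continuous, and smooth on $(0,\infty)$.

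We claim that $G$ is concave. Differentiating (\ref{G}) in $f>0$ and multiplying by $\cosh^2f$ gives
\begin{equation*}
G'(f\tanh f)=\frac{n_p(s)}{n_1(s)},\qquad n_p(s)=p\,\mathrm{arsinh}(ps)+s\sqrt{1+p^2s^2}.
\end{equation*}
We have $n_p(0)=0$ and
\begin{equation*}
n_p'(s)=\frac{p^2(1+s^2)+(1+p^2s^2)}{\sqrt{1+p^2s^2}},\qquad
\frac{n_p'(s)}{n_1'(s)}=\frac12\Bigl(\frac{p^2}{v}+v\Bigr),\qquad
v=\sqrt{\frac{1+p^2s^2}{1+s^2}}.
\end{equation*}
As $s$ increases, $v$ moves monotonically from $1$ toward $|p|$, and $p^2/v+v$ decreases as $v$ approaches $|p|$ from either side. So $n_p'/n_1'$ is nonincreasing. The ratio $n_p(s)/n_1(s)$ is the average of this function over $[0,s]$ with the positive weight $n_1'$, and is therefore nonincreasing too. This proves the claim.

Let $u=\beta\tanh\beta$. By (\ref{G}) and concavity,
\begin{equation*}
\frac{\cosh Z}{\cosh F}\geq pZ\tanh F-G(u)-G'(u)(F\tanh F-u).
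\end{equation*}
Taking expectations and using (\ref{SYM}), we find $\E e^{Z-F}\geq p\,\E Z-G(u)$. Put $z_0=\E Z/\tanh\beta$ and choose $p=\sinh z_0/\sinh\beta$. The maximum defining $G(u)$ is then attained at $z_0$, and the lower bound equals $\cosh z_0/\cosh\beta$. $\Box$

\bigskip

\noindent The next theorem uses the fact that the second half of a symmetric period is the time reversal of the first. The two halves can therefore be treated as the two directions of a single step.

\bigskip

{\bf Theorem 3.2:} {\it Let $g$ be the free energy of a symmetric chain of period $T$. Fix $\xi\in\R^d$, let $z=\nabla g(\xi)$, and suppose that $z\cdot\xi>0$. Define $\beta>0$ and $x\in\R^d$ by
\begin{equation*}
\beta\tanh\beta=\frac T2\,z\cdot\xi,\qquad x=\frac{Tz}{2\tanh\beta}.
\end{equation*}
Then
\begin{equation}
g(\eta)\geq g(\xi)+\psi_T(x\cdot\eta)-\psi_T(x\cdot\xi)\qquad\text{for all }\eta\in\R^d.
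\label{ENVELOPE}
\end{equation}
For a homogeneous chain, (\ref{ENVELOPE}) also holds with $\psi_0$ in place of $\psi_T$ and $x=z/\sqrt{2z\cdot\xi}$. Consequently $g\in\K_T$ for symmetric chains and $g\in\K_0$ for homogeneous ones.}

\bigskip

{\bf Proof:} Let $M_\xi=\Phi_\xi(0,T/2)$. By symmetry, $L_\xi(T-t)^*=L_{-\xi}(t)$. The matrices $\Phi_\xi(T-t,T)^*$ and $\Phi_{-\xi}(0,t)$ therefore solve the same initial value problem, and $\Phi_\xi(0,T)=M_\xi M_{-\xi}^*$. On the union of two copies of $V$, define
\begin{equation*}
N_\xi=\begin{pmatrix}0&M_\xi\\ M_{-\xi}^*&0\end{pmatrix}.
\end{equation*}
Its square is block diagonal with blocks $M_\xi M_{-\xi}^*$ and $M_{-\xi}^*M_\xi$, so
\begin{equation}
\rho(N_\xi)=e^{Tg(\xi)/2}.
\label{HALF}
\end{equation}
The diagonal entries of $M_\xi$ are positive, and so are the entries with $\int_0^{T/2}a_{ij}\,dt=\frac12\int_0^Ta_{ij}\,dt>0$. Hence $N_\xi$ is irreducible.

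The entry $(M_\xi)_{ij}$ is the integral of $e^{\xi\cdot y}$ against the measure $e^{-y_1/2}P_{i,0}(J(0,T/2)\in dy,\,X_{T/2}=j)$. This measure has all exponential moments, because the rates and increments are bounded. For indices $p,q$ in the doubled space we may thus write
\begin{equation}
(N_\xi)_{pq}=\int e^{\xi\cdot y}\,\nu_{pq}(dy),\qquad \nu_{qp}(dy)=\nu_{pq}(-dy),
\label{NU}
\end{equation}
with positive measures $\nu_{pq}$ that do not depend on $\xi$.

Let $\ell$ and $r$ be positive left and right Perron vectors of $N_\xi$ with $\ell\cdot r=1$, and let $r'$ be a positive right Perron vector of $N_\eta$. Consider the probability measure
\begin{equation*}
Q(p,q,dy)=\frac{\ell_p\,e^{\xi\cdot y}\,\nu_{pq}(dy)\,r_q}{\rho(N_\xi)}
\end{equation*}
and the involution $\theta(p,q,y)=(q,p,-y)$. Under $Q$ the indices $p$ and $q$ have the same law, namely $(\ell_pr_p)_p$. The formula for the derivative of a simple eigenvalue gives $\E_Q\,y=\nabla\log\rho(N_\xi)=Tz/2$.

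Set $\phi=\frac12\log(r/\ell)$ and $\chi=\log(r'/r)$, and define the odd functions
\begin{equation}
F=\xi\cdot y+\phi_q-\phi_p,\qquad Z=F+(\eta-\xi)\cdot y+\chi_q-\chi_p.
\label{FZ}
\end{equation}
By (\ref{NU}), the image of $Q$ under $\theta$ has density $e^{-2F}$ with respect to $Q$. Since $p$ and $q$ have the same law,
\begin{equation*}
\E_QF=\frac T2\,z\cdot\xi=\beta\tanh\beta,\qquad \E_QZ=\frac T2\,z\cdot\eta=(x\cdot\eta)\tanh\beta.
\end{equation*}
Moreover,
\begin{equation*}
\E_Q\,e^{Z-F}=\frac1{\rho(N_\xi)}\sum_p\frac{\ell_pr_p}{r'_p}\,(N_\eta r')_p=\frac{\rho(N_\eta)}{\rho(N_\xi)}.
\end{equation*}
As $x\cdot\xi=\beta$, Lemma 3.1 and (\ref{HALF}) give (\ref{ENVELOPE}).

A homogeneous chain is symmetric for every period. As $T\to0$ we have $x/\sqrt T\to z/\sqrt{2z\cdot\xi}$, so $\psi_T(x\cdot\eta)\to(z\cdot\eta)^2/(2z\cdot\xi)$. This is the second assertion.

It remains to treat the points where $z\cdot\xi\leq0$. By (\ref{FT}) the convex function $g$ is even, so it is smallest at $0$. At such a point $g(0)\geq g(\xi)-z\cdot\xi\geq g(\xi)$, so $\xi$ is also a minimizer and (\ref{ENVELOPE}) holds with $x=0$. Thus $g$ is touched from below at every point by an elementary function. $\Box$

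\bigskip

{\bf Corollary 3.3:} {\it For $\sigma>0$, let $\kappa_0(\sigma)=2/\sigma$ and, for $T>0$,
\begin{equation*}
\kappa_T(\sigma)=\frac{T}{2\sinh^2\beta},\qquad\text{where }\beta\tanh\beta=\frac{T\sigma}4.
\end{equation*}
Every symmetric chain of period $T$ with $\sigma>0$ satisfies
\begin{equation}
C\succeq\kappa_T(\sigma)\,mm^*,
\label{TUR}
\end{equation}
and every homogeneous chain with $\sigma>0$ satisfies the same inequality with $\kappa_0$.}

\bigskip

{\bf Proof:} Take $\xi=\ee/2$ in (\ref{ENVELOPE}), so that $z=m$. The two sides agree at $\eta=\ee/2$, and comparing their Hessians there gives (\ref{TUR}). $\Box$

\bigskip

{\bf Remark 3.4:} With $\kappa_0$, (\ref{TUR}) is the known multidimensional uncertainty relation \cite{Dechant,Gingrich}. For $T>0$, let $\Sigma=T\sigma$. The corollary bounds the precision per period of any current, $T(u\cdot m)^2/(u\cdot Cu)$, by $2\sinh^2\beta$, which is asymptotic to $\frac12e^{\Sigma/2}$ for large $\Sigma$. The bound of Ref. \cite{Proesmans} on the same quantity is $\frac12(e^\Sigma-1)$, and the results of Ref. \cite{Falasco} improve this asymptotically to $\frac14e^\Sigma$. Theorem 5.2 will show that $\kappa_T(\sigma)$ is optimal for every $T$ and $\sigma$.

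\bigskip

{\bf Lemma 3.5:} {\it Let $T\geq0$ and let $g$ be a limit of functions $g_n\in\K_T$. Then $g$ is touched from below at every point by an elementary function. In particular $g\in\K_T$.}

\bigskip

{\bf Proof:} Fix $\xi$ and choose elementary functions $f_n\leq g_n$, with parameters $x^n$ and $b_n$, such that $f_n(\xi)\geq g_n(\xi)-1/n$. There is a unit vector $u^n$ with $|x^n\cdot(\xi+u^n)|=|x^n\cdot\xi|+|x^n|$. Since $\psi_T$ is convex and vanishes at $0$, it is superadditive on $[0,\infty)$. Therefore
\begin{equation*}
\psi_T(|x^n|)\leq f_n(\xi+u^n)-f_n(\xi)\leq g_n(\xi+u^n)-g_n(\xi)+1/n.
\end{equation*}
The right side is bounded, so the $x^n$ are bounded, and then so are the $b_n$. A subsequence of the $f_n$ converges to an elementary function $f\leq g$ with $f(\xi)=g(\xi)$. $\Box$

\section{REALIZATION OF FREE ENERGIES}

Our constructions involve idealizations such as infinitely fast relaxation, and we first show that these do no harm. Fix a period and one of the types homogeneous, symmetric or pump. We call a matrix-valued function $\Psi_\xi$ of $\xi\in\CC^d$ {\it attainable} if the coefficients of its characteristic polynomial are locally uniform limits of those of a sequence of monodromies. The protocols in the sequence must have the given type and period and constant $w^2,\dots,w^d$, but they need not connect $V$. By a diagonal argument, locally uniform limits of attainable functions are attainable.

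\bigskip

{\bf Lemma 4.1:} {\it If $\Psi$ is attainable and $\rho(\Psi_\xi)>0$ for real $\xi$, then $g(\xi)=T^{-1}\log\rho(\Psi_\xi)$ is a limit of free energies $g_n$ of regular chains of the same type and period. If in addition $1$ is a simple eigenvalue of $\Psi_{\ee/2}$, then $g$ is analytic near $\ee/2$, and all derivatives of $g_n$ at $\ee/2$ converge to those of $g$.}

\bigskip

{\bf Proof:} Given a protocol, convolve $a$ and $w^1$ with a smooth even probability density supported in $[-\epsilon,\epsilon]$, and add $\epsilon$ to every $a_{ij}$. This gives a regular chain of the same type. As $\epsilon\to0$ the matrices (\ref{L}) converge in $L^1(0,T)$, locally uniformly in $\xi$, so the monodromies converge by Gronwall's inequality. We may therefore take the approximating protocols to be regular chains. The first claim follows from the continuity of the roots of a monic polynomial.

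For the second, Rouch\'e's theorem provides a small disc about $1$ and a complex ball about $\ee/2$ with the following property. For large $n$ and $\xi$ in the ball, the $n$th characteristic polynomial has exactly one root $\mu_n(\xi)$ in the disc. The $\mu_n$ are holomorphic and converge uniformly. Since $g_n(\ee/2)=0$, we have $\mu_n=e^{Tg_n}$ at real points near $\ee/2$, and hence, by analyticity, at all real points of the ball. Cauchy's estimates complete the proof. $\Box$

\bigskip

\noindent The next lemma builds envelopes by attaching metastable components to a chain.

\bigskip

{\bf Lemma 4.2:} {\it Suppose that $g_1,\dots,g_n$ are limits of free energies of regular homogeneous chains, and that $b_1=0$ and $b_2,\dots,b_n\geq0$. Then $\max_k(g_k-b_k)$ is such a limit as well. The same holds for regular symmetric chains of a fixed period.}

\bigskip

{\bf Proof:} By approximation we may assume that $b_k>0$ for $k\geq2$ and that each $g_k$ is the free energy of a regular chain on a set $V_k$, with matrices $L^k_\xi(t)$. Take the disjoint union of these chains and fix $o\in V_1$. For every $i\in V_k$ with $k\geq2$, add a transition $i\to o$ of rate $b_k$ and a transition $o\to i$ of rate $\epsilon$. That is, put
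\begin{equation*}
a_{io}=\sqrt{b_k\epsilon},\qquad w_{io}=u_k\,\ee,\qquad u_k=\log(b_k/\epsilon).
\end{equation*}
Let $D$ be the diagonal matrix equal to $1$ on $V_1$ and to $e^{\xi_1u_k}$ on $V_k$. In $D^{-1}L_\xi(t)D$, the entries $(i,o)$ and $(o,i)$ both equal $\sqrt{b_k\epsilon}$. As $\epsilon\to0$ this matrix therefore converges to the block diagonal matrix with blocks $L^k_\xi(t)-b_k$, uniformly in $t$ and $\xi$. The monodromy of the latter is attainable and has spectral radius $\exp(T\max_k(g_k-b_k))$. Now apply Lemma 4.1. $\Box$

\bigskip

{\bf Theorem 4.3:} {\it The limits of free energies of homogeneous chains are exactly the functions in $\K_0$. For every $T>0$, the limits of free energies of symmetric chains of period $T$ are exactly the functions in $\K_T$. In both cases regular chains suffice.}

\bigskip

{\bf Proof:} Theorem 3.2 and Lemma 3.5 show that all limits lie in the stated classes. Conversely, let $g\in\K_T$ with $T\geq0$, and write
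\begin{equation*}
g_x(\xi)=\psi_T(x\cdot\xi)-\psi_T(x_1/2).
\end{equation*}
Take a dense sequence of points in $\R^d$ that begins with $\ee/2$. By Lemma 3.5, applied to a constant sequence, some function $g_{x^k}-b_k$ touches $g$ from below at the $k$th point. Evaluating at $\ee/2$ shows that $b_1=0$ and $b_k\geq0$. The functions $\max_{k\leq n}(g_{x^k}-b_k)$ increase to a finite convex function that agrees with $g$ on a dense set, and hence everywhere. By Lemma 4.2 it is enough to obtain each $g_x$ as a limit.

In the homogeneous case, take a ring of three states with $a_{i,i+1}=\epsilon^{-2}$ and $w_{i,i+1}=\epsilon x$. The constant vector is an eigenvector of $L_\xi$, so the free energy is
\begin{equation*}
2\epsilon^{-2}\bigl[\cosh(\epsilon\,x\cdot\xi)-\cosh(\epsilon x_1/2)\bigr].
\end{equation*}
This tends to $g_x$ as $\epsilon\to0$.

In the symmetric case, take a ring of four states with $w_{i,i+1}=x$ and open its bonds alternately. Put $a_{12}=a_{34}=\alpha$ for $|t|<T/4$ and $a_{23}=a_{41}=\alpha$ for $|t-T/2|<T/4$, modulo $T$, and $a=0$ otherwise. An open bond contributes the block $\alpha B$ to $L_\xi$, where
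\begin{equation*}
B=\begin{pmatrix}-e^{x_1/2}&e^{x\cdot\xi}\\ e^{-x\cdot\xi}&-e^{-x_1/2}\end{pmatrix}.
\end{equation*}
The eigenvalues of $B$ are $0$ and $-2\cosh(x_1/2)$. As $\alpha\to\infty$, $e^{\alpha TB/2}$ therefore converges, locally uniformly in $\xi\in\CC^d$, to the rank one matrix
\begin{equation*}
\Pi=\frac1{2\cosh(x_1/2)}\begin{pmatrix}e^{-x_1/2}&e^{x\cdot\xi}\\ e^{-x\cdot\xi}&e^{x_1/2}\end{pmatrix}.
\end{equation*}
The monodromy is similar to $\Phi_\xi(-T/4,3T/4)$, which converges to an attainable matrix $\Psi_\xi$. For real $\xi$ all entries of $\Psi_\xi$ are positive, and $\Psi_\xi$ commutes with the rotation $i\mapsto i+2$. Its Perron vector thus depends only on the parity of $i$. On such vectors $\Psi_\xi$ acts as $\Pi S\Pi S$, where $S$ exchanges the two parities. Since $\Pi S$ has rank one,
\begin{equation}
\rho(\Psi_\xi)=(\mathrm{tr}\,\Pi S)^2=\frac{\cosh^2(x\cdot\xi)}{\cosh^2(x_1/2)}=e^{Tg_x(\xi)}.
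\label{RING}
\end{equation}
Lemma 4.1 completes the proof. $\Box$

\bigskip

{\bf Corollary 4.4:} {\it Let $d=1$.

(a) A function $c$ is a limit of free energies of homogeneous chains if and only if $c(\lambda)=H(\lambda(1+\lambda))$, where $H$ is finite, convex and nondecreasing on $[-1/4,\infty)$ and $H(0)=0$.

(b) If $c$ is a limit of free energies of homogeneous chains, or of symmetric chains of a fixed period, then its Legendre-Fenchel transform $I$ is differentiable at every $z\neq0$ in the interior of its domain.}

\bigskip

{\bf Proof:} We have $\lambda(1+\lambda)=\xi^2-1/4$, and the finite convex nondecreasing functions on a closed half line are the finite suprema of affine functions with nonnegative slopes. This gives (a). If $I$ has a kink at $z$, then $g$ is affine with slope $z$ on some interval. An elementary function that touches $g$ from below at an interior point of that interval has slope $z$ there. If $z\neq0$ it is strictly convex, so it cannot stay below $g$. This gives (b). $\Box$

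\bigskip

{\bf Remark 4.5:} The function $g(\xi)=\max\{\xi^2-\frac14,\,4|\xi|-3\}$ satisfies the Gallavotti-Cohen symmetry and the parabolic bound with $\sigma=1$. It is affine near $\xi=2$, so part (b) excludes it. The envelope law is thus strictly stronger than those two laws together. On the other hand, if the period of a symmetric protocol is left free, the Gallavotti-Cohen symmetry is all that remains. Indeed, every even $g\in\K$ is a supremum of functions $|x\cdot\xi|-b$, and $0\leq|y|-\psi_T(Ty/2)\leq(2\log2)/T$.

\bigskip

We turn to general driving, where we use pumps with piecewise constant energies. Write $\lambda=(\lambda_1,\lambda')$. When the energies change suddenly from $E$ to $E'$ while the process is at $i$, the {\it work} done on it is $E'_i-E_i$. The heat equals the total work minus the increase in the energy of the process. Over a full period the energies return to their initial values. Replacing heat by work in the definition of $\Phi_\xi$ therefore conjugates the monodromy by $\diag(e^{\lambda_1E_i})$ and leaves its characteristic polynomial unchanged. We use the work for the rest of this section, and call the resulting matrices {\it propagators}.

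A {\it sudden step} from $E$ to $E'$ has the propagator $\diag(e^{\lambda_1(E'_i-E_i)})$. The next lemma describes a {\it slow step}.

\bigskip

{\bf Lemma 4.6:} {\it Fix a forest on $V$ and constant increments $(w^2,\dots,w^d)$ on its bonds, and let $y(i,j)$ be their sum along the path from $i$ to $j$. Suppose that $\sum_{i\in U}e^{-E_i}=\sum_{i\in U}e^{-E'_i}$ for every component $U$, including single states. Then on any time interval there are pumps that use only these bonds and carry $E$ to $E'$, and whose propagators converge locally uniformly on $\CC^d$. The limit is block diagonal over the components, with entries}
\begin{equation*}
e^{\lambda'\cdot y(i,j)}\,\frac{e^{-E'_j}}{\sum_{q\in U}e^{-E'_q}},\qquad i,j\in U.
\end{equation*}

{\bf Proof:} On a tree, every trajectory from $i$ to $j$ accumulates the same increment $y(i,j)$, so we may take $\lambda'=0$. Let $E^s=E+s(E'-E)$, and let $\pi^s$ be the probability vector on $U$ proportional to $e^{-E^s}$. Hold the energies at $E^0,E^{1/n},\dots,E^1$ for equal times, with $a_{ij}=\alpha$ on the forest. As $\alpha\to\infty$ the process equilibrates during each holding time, and the entry $(i,j)$ tends to
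\begin{equation*}
\pi^1_j\prod_{l=0}^{n-1}\sum_{q\in U}\pi^{l/n}_q\,e^{\lambda_1(E'_q-E_q)/n}.
\end{equation*}
As $n\to\infty$ the product tends to $\exp\bigl(\lambda_1\int_0^1\sum_q\pi^s_q(E'_q-E_q)\,ds\bigr)$. The integrand is the derivative of $-\log\sum_{q\in U}e^{-E^s_q}$, so the integral vanishes. Both limits are locally uniform in $\lambda_1\in\CC$. $\Box$

\bigskip

{\bf Proposition 4.7:} {\it Let $n\geq2$ and let $h_1,\dots,h_n$ be real affine functions of $\lambda$ such that
\begin{equation}
h_1(0)=0>h_k(0)\quad(k>1),\qquad h_n(-\ee)=0>h_k(-\ee)\quad(k<n).
\label{AFFINE}
\end{equation}
For every $T>0$ there is a matrix, attainable by pumps of period $T$, whose nonzero eigenvalues, with multiplicity, are $e^{Th_1(\lambda)},\dots,e^{Th_n(\lambda)}$.}

\bigskip

{\bf Proof:} Put $p_k=e^{Th_k(0)}$ and $q_k=e^{Th_k(-\ee)}$. Then
\begin{equation*}
e^{Th_k(\lambda)}=p_k^{1+\lambda_1}\,q_k^{-\lambda_1}\,e^{\lambda'\cdot y_k}
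\end{equation*}
for some $y_k\in\R^{d-1}$. Define two $n\times n$ matrices by
\begin{equation*}
P_{kk}=p_k,\quad P_{k,k-1}=1-p_k\ \ (k>1),\qquad P'_{kk}=q_k,\quad P'_{k,k+1}=1-q_k\ \ (k<n),
\end{equation*}
with all other entries zero. By (\ref{AFFINE}) both are stochastic, and $P_{kl}>0$ if and only if $P'_{lk}>0$.

The pump has three layers of states: the indices $k=1,\dots,n$, the pairs $(k,l)$ with $P_{kl}>0$, and a second copy $\bar l$ of each index $l$. The transition $\bar l\to l$ carries the increment $(w^2,\dots,w^d)=y_l$, and these increments vanish on all other bonds. For a parameter $R$, one period consists of five steps, which lead to the following energies.

\begin{center}
\begin{tabular}{l|ccc}
 & $\quad E_k\quad$ & $E_{(k,l)}$ & $\quad E_{\bar l}\quad$\\ \hline
initially & $0$ & $R-\log P_{kl}$ & $R$\\
1. slow, on the bonds $\{k,(k,l)\}$ & $R$ & $-\log P_{kl}$ & $R$\\
2. sudden & $R$ & $-\log P'_{lk}$ & $R$\\
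3. slow, on the bonds $\{(k,l),\bar l\}$ & $R$ & $R-\log P'_{lk}$ & $0$\\
4. slow, on the bonds $\{\bar l,l\}$ & $0$ & $R-\log P'_{lk}$ & $R$\\
5. sudden & $0$ & $R-\log P_{kl}$ & $R$
\end{tabular}
\end{center}

In each slow step the open bonds form disjoint stars. Because $P$ and $P'$ are stochastic, the sum of $e^{-E}$ over each star is $1+e^{-R}$ both before and after the step. The energies of the remaining states do not change. Lemma 4.6 therefore applies, and the product of the five limiting propagators is attainable.

Now let $R\to\infty$. The propagators of steps 2 and 5 do not depend on $R$, and the other three converge locally uniformly. In the limit, step 1 sends $k$ to $(k,l)$ with probability $P_{kl}$, and step 2 multiplies by $(P_{kl}/P'_{lk})^{\lambda_1}$. Step 3 sends $(k,l)$ and $\bar l$ to $\bar l$. Step 4 sends $\bar l$ to $l$ with the factor $e^{\lambda'\cdot y_l}$ and fixes the first layer, on which step 5 acts trivially.

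Every state ends in the first layer, so all other columns of the limiting product vanish. Its block on the first layer has the entries
\begin{equation*}
P_{kl}^{1+\lambda_1}\,(P'_{lk})^{-\lambda_1}\,e^{\lambda'\cdot y_l}
\end{equation*}
where $P_{kl}>0$, and zeros elsewhere. This block is triangular, with diagonal entries $e^{Th_k(\lambda)}$. $\Box$

\bigskip

{\bf Theorem 4.8:} {\it For every $T>0$, the limits of free energies of chains of period $T$ are exactly the functions in $\K$, and regular pumps suffice. Equivalently, two finite convex functions $c$ and $c^B$ that vanish at $0$ are simultaneous limits of forward and backward free energies if and only if $c(\lambda)=c^B(-\ee-\lambda)$.}

\bigskip

{\bf Proof:} Necessity, and the equivalence of the two statements, follow from (\ref{FT}). Let $c$ be finite and convex with $c(0)=c(-\ee)=0$. It is a limit of maxima of finitely many supporting affine functions $h_1,\dots,h_n$. Allowing repetitions, we may assume that $n\geq2$, that $h_1$ supports $c$ at $0$, and that $h_n$ supports it at $-\ee$. For $\delta>0$, add $\delta\lambda_1$ to $h_1$, subtract $\delta(1+\lambda_1)$ from $h_n$, and subtract $\delta$ from the others. The new functions satisfy (\ref{AFFINE}). By Proposition 4.7 and Lemma 4.1, their maximum is a limit of free energies of regular pumps of period $T$. Letting $\delta\to0$ finishes the proof. $\Box$

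\bigskip

{\bf Remark 4.9:} Theorems 4.3 and 4.8 extend the comparison between pumps and steady states in Refs. \cite{Raz,Rotskoff} to the full joint free energy, provided that extra states are allowed. Every steady state can be imitated arbitrarily well by pumps of any given period. A pump can be so imitated by steady states exactly when its free energy lies in $\K_0$.

\bigskip

\noindent If only the heat is observed and the period is left free, no extra states are needed.

\bigskip

{\bf Proposition 4.10:} {\it For $d=1$, every function in $\K$ is a limit of free energies of regular two-state pumps with unrestricted periods.}

\bigskip

{\bf Proof:} As above, we may assume that $c$ is a maximum of finitely many affine functions, with $c(0)=c(-1)=0$. For each kink of $c$ there is a convex piecewise affine function $c_k$ that has only this kink, with the same jump in slope, and vanishes at $0$ and $-1$. The difference $c-\sum_kc_k$ is affine and has two zeros, so it vanishes. If there are no kinks, then $c=0$ and any homogeneous two-state chain will do.

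Otherwise write $c_k=\max(h_{k1},h_{k2})$ for $1\leq k\leq n$, with affine $h_{ki}$. Let $p^k$ and $q^k$ be the probability vectors on $\{1,2\}$ proportional to $e^{Th_{ki}(0)}$ and $e^{Th_{ki}(-1)}$. Both normalizing constants lie in $[1,2]$. Starting from the energies $-\log q^n$, make for each $k$ in turn a slow step to $-\log p^k$ and a sudden step to $-\log q^k$. By Lemma 4.6 the resulting attainable matrix has rank one, and $T^{-1}$ times the logarithm of its nonzero eigenvalue is
\begin{equation*}
\frac1T\sum_k\log\sum_{i=1}^2(p^k_i)^{1+\lambda}(q^k_i)^{-\lambda}=\sum_kc_k(\lambda)+O\Bigl(\frac{1+|\lambda|}T\Bigr).
\end{equation*}
Apply Lemma 4.1 and let $T\to\infty$. $\Box$

\section{EXACT REALIZATION OF CUMULANTS}

Higher derivatives need not converge when free energies do, so the preceding results leave room for universal inequalities among cumulants. We now rule these out. We need three operations on chains.

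\bigskip

{\bf Lemma 5.1:} {\it Let $g$ and $\tilde g$ be free energies of homogeneous chains, let $s>0$, and let $M$ be a real $d\times d$ matrix. Then $sg$, $g+\tilde g$ and $\xi\mapsto g(M\xi)-g(M\ee/2)$ are free energies of homogeneous chains. The statement about sums also holds for regular chains of period $T$, and for regular symmetric ones.}

\bigskip

{\bf Proof:} For $sg$, multiply all rates by $s$. For the sum, run the two chains independently on the product of their state spaces and add their currents.

For the third function, let $r$ be a positive right eigenvector of $L_{M\ee/2}$, whose eigenvalue is $\gamma=g(M\ee/2)$. Keep the $a_{ij}$ and take the new increments $M^*w_{ij}+2\log(r_j/r_i)\,\ee$. The new rates are $(L_{M\ee/2})_{ij}r_j/r_i$, so the new escape rates are $K_i+\gamma$. The new matrix (\ref{L}) is therefore $D^{-1}L_{M\xi}D-\gamma$, with $D=\diag(r_i^{2\xi_1})$. $\Box$

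\bigskip

{\bf Theorem 5.2:} {\it Let $n\geq2$ and $T>0$, and let
\begin{equation*}
f(\lambda)=m\cdot\lambda+\tfrac12\,\lambda\cdot C\lambda+\cdots
\end{equation*}
be a real polynomial of degree at most $n$, with $C$ symmetric, $\sigma=m_1>0$, and arbitrary terms of degrees $3,\dots,n$. Then $f$ is the Taylor polynomial of order $n$ at $\lambda=0$ of the free energy of a regular chain that is

(a) homogeneous, if $C\succ\kappa_0(\sigma)\,mm^*$;

(b) symmetric of period $T$, if $C\succ\kappa_T(\sigma)\,mm^*$;

(c) of period $T$, if $C\succ0$.

\noindent In each case the same condition with $\succeq$ is necessary.}

\bigskip

{\bf Proof:} Necessity follows from Corollary 3.3 and convexity. For a function $h$ that is smooth near $\ee/2$, let $\TT h$ be the Taylor polynomial of order $n$ of $h(\lambda+\ee/2)$ at $0$, with its constant term removed. We work in the finite dimensional space of such polynomials. Let $\JJ$ be the set of the $\TT g$ with $g$ the free energy of a homogeneous chain, and let $\OO$ be the open set of polynomials that have $\sigma>0$ and satisfy the condition in (a).

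By Lemma 5.1, $\JJ$ is convex. A convex set in finite dimensions has the same interior as its closure \cite{Rockafellar}. To prove (a), it is therefore enough to show that $\OO\subset\overline\JJ$.

Let $f\in\OO$ and $\tilde f(\xi)=f(\xi-\ee/2)$. We first find a member of $\K_0$ that agrees with $\tilde f$ near $\ee/2$. For $\xi$ in a small closed ball $U$ about $\ee/2$, the gradient $z=\nabla\tilde f(\xi)$ satisfies $z\cdot\xi>0$, and we can define the elementary function
\begin{equation*}
q_\xi(\eta)=\tilde f(\xi)+\frac{(z\cdot\eta)^2-(z\cdot\xi)^2}{2\,z\cdot\xi}.
\end{equation*}
Its Hessian $zz^*/(z\cdot\xi)$ is close to $\kappa_0(\sigma)mm^*$, while the Hessian of $\tilde f$ on $U$ is close to $C$. If $U$ is small enough, $\tilde f-q_\xi$ is thus convex on $U$ for every $\xi\in U$. It vanishes at $\xi$ together with its gradient, so it is nonnegative on $U$. Hence $g=\sup_{\xi\in U}q_\xi$ equals $\tilde f$ on $U$. It is finite by compactness, and it belongs to $\K_0$.

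By Theorem 4.3, $g$ is a limit of free energies $g_k$ of homogeneous chains. To make the derivatives converge we average over linear changes of variable. Let $\varphi$ be a smooth probability density on the $d\times d$ matrices, with compact support near the identity, and put
\begin{equation*}
(\Av h)(\xi)=\int h(M\xi)\,\varphi(M)\,dM.
\end{equation*}
By Lemma 5.1, $\TT\Av g_k$ is an average of elements of $\JJ$, so it lies in $\overline\JJ$. Let $M_1,\dots,M_d$ be the columns of $M$. For $\xi_1>0$, using $\eta=M\xi$ as a variable in place of $M_1$ gives
\begin{equation*}
(\Av h)(\xi)=\int h(\eta)\;\xi_1^{-d}\,\varphi\Bigl(\frac{\eta-\sum_{j\geq2}\xi_jM_j}{\xi_1},M_2,\dots,M_d\Bigr)\,d\eta\,dM_2\cdots dM_d.
\end{equation*}
Each derivative of $\Av h$ at $\ee/2$ is therefore bounded by a constant times the supremum of $|h|$ on a fixed compact set. It follows that $\TT\Av g_k\to\TT\Av g$, so $\TT\Av g\in\overline\JJ$. Since $g=\tilde f$ on $U$, we have $\TT\Av g\to f$ as the support of $\varphi$ shrinks to the identity. Thus $f\in\overline\JJ$, and (a) is proved.

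For (b), let $m'=(1-\delta)m$ with $0<\delta<1$, and define $\beta>0$ and $x$ by $\beta\tanh\beta=Tm'_1/4$ and $x=Tm'/(2\tanh\beta)$. Then $x_1/2=\beta$. At $\ee/2$, the function $g_x$ of (\ref{RING}) has gradient $m'$ and Hessian $C'=\kappa_T(m'_1)\,m'm'^*$. The polynomial $f-\TT g_x$ has mean $\delta m$ and covariance $C-C'$, so it lies in $\OO$ when
\begin{equation}
C-C'\succ\frac{2\delta}\sigma\,mm^*.
\label{SLACK}
\end{equation}
This holds for small $\delta$ by hypothesis. The matrix $\Psi_{\ee/2}$ in (\ref{RING}) is positive and stochastic, so its eigenvalue $1$ is simple. Since $\OO$ is open, the second part of Lemma 4.1 gives a regular symmetric chain whose free energy $\tilde g$ satisfies $f-\TT\tilde g\in\OO$. By (a), this difference is realized by a homogeneous chain. The sum of the two free energies has Taylor polynomial $f$.

For (c), apply Proposition 4.7 to the two functions $h_1=m'\cdot\lambda$ and $h_2=-1-\lambda_1$. At $\lambda=0$ the eigenvalue $1$ is simple, and the limiting free energy equals $m'\cdot\lambda$ nearby. The argument for (b) now applies with $C'=0$ in (\ref{SLACK}). $\Box$

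\bigskip

{\bf Remark 5.3:} For the heat alone, any real numbers $\gamma_1,\dots,\gamma_n$ with $\gamma_2>2\gamma_1>0$ are the first $n$ long time cumulants of some finite homogeneous chain. Away from equilibrium, therefore, the fluctuation theorem implies no identity among finitely many cumulants. Bounds on skewness or kurtosis, such as those studied in Refs. \cite{Ptaszynski,Wampler}, must use information about the network. Under general periodic driving even $\gamma_2>0$ is arbitrary, in agreement with the examples of Ref. \cite{BaratoB}.

\section{BEYOND CURRENTS}

All the observables considered so far change sign under time reversal. The most important one that does not is the number of jumps $N(0,t)$. For a homogeneous chain, the joint free energy
\begin{equation*}
\hat g(\xi,s)=\lim_{t\to\infty}\frac1t\log\E\,e^{\lambda\cdot J(0,t)+sN(0,t)}
\end{equation*}
is the principal eigenvalue of the matrix $L_{\xi,s}$ obtained by multiplying the off-diagonal entries of (\ref{L}) by $e^s$. Our method classifies these functions as well, with continuous time random walks as the elementary systems.

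\bigskip

{\bf Theorem 6.1:} {\it The limits of the functions $\hat g$ of homogeneous chains are exactly the finite functions on $\R^d\times\R$ that vanish at $(\ee/2,0)$ and are suprema of functions}
\begin{equation}
\alpha\,e^s\cosh(x\cdot\xi)-b,\qquad\alpha\geq0,\ x\in\R^d,\ b\in\R.
\label{WALK}
\end{equation}

{\bf Proof:} Fix a chain and two points $(\xi,s)$ and $(\eta,s')$. Let $\ell$ and $r$ be positive left and right eigenvectors of $L_{\xi,s}$ with $\ell\cdot r=1$, and let $r'$ be a positive right eigenvector of $L_{\eta,s'}$. Put
\begin{equation*}
A=\sum_{i\neq j}\ell_i(L_{\xi,s})_{ij}r_j=\hat g(\xi,s)+\sum_i\ell_ir_iK_i.
\end{equation*}
Then $Q_{ij}=\ell_i(L_{\xi,s})_{ij}r_j/A$ is a probability measure on ordered pairs $i\neq j$, and both of its marginals equal $\ell_ir_i(\hat g(\xi,s)+K_i)/A$. Let $\theta$ exchange $i$ and $j$, and define $F$ and $Z$ by (\ref{FZ}) with $(p,q,y)=(i,j,w_{ij})$. The eigenvalue equation for $r'$ gives
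\begin{equation*}
\E_Q\,e^{Z-F}=\frac{e^{s-s'}}A\sum_i\ell_ir_i\bigl(\hat g(\eta,s')+K_i\bigr)=\frac{e^{s-s'}}A\bigl(\hat g(\eta,s')-\hat g(\xi,s)+A\bigr).
\end{equation*}
Write $\E_QF=\xi\cdot\E_Qw=\beta\tanh\beta$ with $\beta\geq0$. Take $x=\E_Qw/\tanh\beta$ if $\beta>0$, and $x=0$ otherwise. Lemma 3.1 yields
\begin{equation}
\hat g(\eta,s')\geq\hat g(\xi,s)-A+A\,e^{s'-s}\,\frac{\cosh(x\cdot\eta)}{\cosh(x\cdot\xi)}.
\label{KINETIC}
\end{equation}
So $\hat g$ is touched from below at every point by a function (\ref{WALK}).

Next we prove the analogue of Lemma 3.5. Let $\hat g_n$ be finite suprema of functions (\ref{WALK}) that converge to a finite limit. Choose minorants with parameters $\alpha_n,x^n,b_n$ that come within $1/n$ of $\hat g_n$ at a given point $(\xi,s)$. Comparing their values at $(\xi,s+1)$ and $(\xi,s)$ shows that $\alpha_n\cosh(x^n\cdot\xi)$ is bounded. Hence $\alpha_n$ and $b_n$ are bounded, and then so is $\alpha_n\cosh(R|x^n|)$ for each $R>0$. If the $x^n$ have a bounded subsequence, we pass to the limit in the parameters. Otherwise, comparing $R$ with $2R$ shows that $\alpha_n\cosh(R|x^n|)\to0$ for each $R$, and a subsequence of the minorants tends to a constant. In both cases the limit of the $\hat g_n$ is touched from below at $(\xi,s)$ by a function (\ref{WALK}).

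For the converse, a ring of three states with $a_{i,i+1}=\alpha/2$ and $w_{i,i+1}=x$ has
\begin{equation*}
\hat g(\xi,s)=\alpha e^s\cosh(x\cdot\xi)-\alpha\cosh(x_1/2),
\end{equation*}
and $\alpha=0$ is a limiting case. The proof of Lemma 4.2 goes through with the coupling entries replaced by $e^s\sqrt{b_k\epsilon}$. We conclude as in the first paragraph of the proof of Theorem 4.3. $\Box$

\bigskip

\noindent At $(\xi,s)=(\ee/2,0)$, the number $A$ is the mean rate of jumps. If $\sigma>0$, comparing Hessians in (\ref{KINETIC}) gives $C\succeq mm^*/(A\tanh^2\beta)$ with $\beta\tanh\beta=\sigma/(2A)$, which is the thermodynamic-kinetic uncertainty relation of Ref. \cite{Vo}. Since $A\tanh^2\beta<\sigma/2$, the strict inequality in Theorem 5.2(a) is in fact necessary whenever $C$ is nonsingular.

Two questions remain open. Our realizations may need many states, and we do not know which free energies occur on a prescribed graph or how many states a given list of cumulants requires. We have also worked only in the long time limit. It would be interesting to know which distributions the entropy production of a stationary chain can have at a fixed finite time.

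\begin{thebibliography}{99}

\bibitem{BCFG} A. C. Barato, R. Chetrite, A. Faggionato and D. Gabrielli:
Bounds on current fluctuations in periodically driven systems,
{\it New J. Phys.}, {\bf 20}, 103023 (2018).

\bibitem{BaratoA} A. C. Barato and U. Seifert:
Thermodynamic uncertainty relation for biomolecular processes,
{\it Phys. Rev. Lett.}, {\bf 114}, 158101 (2015).

\bibitem{BaratoB} A. C. Barato and U. Seifert:
Cost and precision of Brownian clocks,
{\it Phys. Rev.} X, {\bf 6}, 041053 (2016).

\bibitem{Bertini} L. Bertini, R. Chetrite, A. Faggionato and D. Gabrielli:
Level 2.5 large deviations for continuous-time Markov chains with time periodic rates,
{\it Ann. Henri Poincar\'e}, {\bf 19}:3197 (2018).

\bibitem{Chetrite} R. Chetrite and H. Touchette:
Nonequilibrium Markov processes conditioned on large deviations,
{\it Ann. Henri Poincar\'e}, {\bf 16}:2005 (2015).

\bibitem{Dechant} A. Dechant:
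Multidimensional thermodynamic uncertainty relations,
{\it J. Phys.} A, {\bf 52}, 035001 (2019).

\bibitem{Dorosz} S. Dorosz and M. Pleimling:
Entropy production in the nonequilibrium steady states of interacting many-body systems,
{\it Phys. Rev.} E, {\bf 83}, 031107 (2011).

\bibitem{Evans} D. J. Evans, E. G. D. Cohen and G. P. Morriss:
Probability of second law violations in shearing steady states,
{\it Phys. Rev. Lett.}, {\bf 71}, 2401 (1993).

\bibitem{Falasco} G. Falasco, M. Esposito and J.-C. Delvenne:
Unifying thermodynamic uncertainty relations,
{\it New J. Phys.}, {\bf 22}, 053046 (2020).

\bibitem{Gallavotti} G. Gallavotti and E. G. D. Cohen:
Dynamical ensembles in stationary states,
{\it J. Stat. Phys.}, {\bf 80}:931 (1995).

\bibitem{Gingrich} T. R. Gingrich, J. M. Horowitz, N. Perunov and J. L. England:
Dissipation bounds all steady-state current fluctuations,
{\it Phys. Rev. Lett.}, {\bf 116}, 120601 (2016).

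\bibitem{Koyuk} T. Koyuk and U. Seifert:
Operationally accessible bounds on fluctuations and entropy production in periodically driven systems,
{\it Phys. Rev. Lett.}, {\bf 122}, 230601 (2019).

\bibitem{Kurchan} J. Kurchan:
Fluctuation theorem for stochastic dynamics,
{\it J. Phys.} A, {\bf 31}:3719 (1998).

\bibitem{Lebowitz} J. L. Lebowitz and H. Spohn:
A Gallavotti-Cohen-type symmetry in the large deviation functional for stochastic dynamics,
{\it J. Stat. Phys.}, {\bf 95}:333 (1999).

\bibitem{Mehl} J. Mehl, T. Speck and U. Seifert:
Large deviation function for entropy production in driven one-dimensional systems,
{\it Phys. Rev.} E, {\bf 78}, 011123 (2008).

\bibitem{Owen} J. A. Owen, A. Kolchinsky and D. H. Wolpert:
Number of hidden states needed to physically implement a given conditional distribution,
{\it New J. Phys.}, {\bf 21}, 013022 (2019).

\bibitem{Pietzonka} P. Pietzonka, A. C. Barato and U. Seifert:
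Universal bounds on current fluctuations,
{\it Phys. Rev.} E, {\bf 93}, 052145 (2016).

\bibitem{Proesmans} K. Proesmans and C. Van den Broeck:
Discrete-time thermodynamic uncertainty relation,
{\it EPL}, {\bf 119}, 20001 (2017).

\bibitem{Ptaszynski} K. Ptaszy\'nski:
Bounds on skewness and kurtosis of steady state currents,
arXiv:2204.08421.

\bibitem{Raz} O. Raz, Y. Suba\c{s}\i\ and C. Jarzynski:
Mimicking nonequilibrium steady states with time-periodic driving,
{\it Phys. Rev.} X, {\bf 6}, 021022 (2016).

\bibitem{Rockafellar} R. T. Rockafellar:
{\it Convex Analysis}, Theorems 6.3 and 10.8.
Princeton University Press, Princeton, (1970).

\bibitem{Rotskoff} G. M. Rotskoff:
Mapping current fluctuations of stochastic pumps to nonequilibrium steady states,
{\it Phys. Rev.} E, {\bf 95}, 030101 (2017).

\bibitem{Salazar} D. S. P. Salazar:
Moment generating function bound from detailed fluctuation theorem,
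arXiv:2302.02998.

\bibitem{Shargel} B. H. Shargel and T. Chou:
Fluctuation theorems for entropy production and heat dissipation in periodically driven Markov chains,
{\it J. Stat. Phys.}, {\bf 137}:165 (2009), arXiv:0907.4727.

\bibitem{Timpanaro} A. M. Timpanaro, G. Guarnieri, J. Goold and G. T. Landi:
Thermodynamic uncertainty relations from exchange fluctuation theorems,
{\it Phys. Rev. Lett.}, {\bf 123}, 090604 (2019).

\bibitem{Vo} V. T. Vo, T. Van Vu and Y. Hasegawa:
Unified thermodynamic-kinetic uncertainty relation,
{\it J. Phys.} A, {\bf 55}, 405004 (2022).

\bibitem{Wampler} T. Wampler and A. C. Barato:
Skewness and kurtosis in stochastic thermodynamics,
arXiv:2110.14540.

\end{thebibliography}
\end{document}
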